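\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Claim}{Claim}
\newtheorem*{Fact}{Fact}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Parallel tori and horizontal Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Johnson's theorem that the strongly irreducible horizontal Heegaard splittings of a Seifert fibered space are classified by their slopes on $2g$ vertical tori, where $g$ is the genus of the base.  The analysis of generic one-parameter families of sweep-outs is replaced by an Euler characteristic count for a single surface and two parallel tori.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

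Moriah and Schultens~\cite{ms} proved that an irreducible Heegaard splitting of an orientable Seifert fibered space with orientable base is vertical or horizontal, and Sedgwick~\cite{sedg} determined which of these are irreducible.  Bachman and Derby-Talbot~\cite{bdt} obtained infinitely many isotopy classes of horizontal splittings by twisting along vertical tori, and Johnson~\cite{john} classified the strongly irreducible ones.  We give a simpler proof of his classification.

Throughout, $M$ is a closed, connected, orientable Seifert fibered space over an orientable surface of genus $g$.  Fix vertical tori $T_1,\dots,T_{2g}$ that are pairwise disjoint, except that $T_{2k-1}$ crosses its \textit{partner} $T_{2k}$ along one fiber.  Orient the fibers coherently, let $h$ be the class of a regular fiber, and choose an oriented loop $a_i \subset T_i$ that crosses each fiber of $T_i$ once.  An essential loop in $T_i$ homologous to $p a_i + q h$ has \textit{slope} $q/p$.

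\begin{Thm}[Johnson]
\label{mainthm}
Suppose $M$ has a strongly irreducible horizontal Heegaard splitting, built from the critical fiber $c$.  Let $d \geq 1$ be the least common multiple of the multiplicities of the other fibers.  For every $(s_1,\dots,s_{2g}) \in (\frac{1}{d}\Z)^{2g}$, and in particular for every tuple of integers, there is up to isotopy exactly one strongly irreducible horizontal splitting that meets each $T_i$ in essential loops of slope $s_i$.  Different tuples give non-isotopic splittings, and every strongly irreducible horizontal splitting arises in this way.
\end{Thm}

Theorem~1 of~\cite{john} is the statement for integer slopes.  When $d > 1$ other slopes occur too, and it is $(ds_1,\dots,ds_{2g})$ that gives a bijection between the isotopy classes and $\Z^{2g}$.

A \textit{Heegaard surface} is a closed surface $\Sigma$ that splits $M$ into two handlebodies.  A \textit{compressing loop} is an essential simple loop in $\Sigma$ that bounds a disk in one of them.  The splitting is \textit{strongly irreducible} if compressing loops for opposite handlebodies always intersect.  Horizontal splittings are defined in Section~\ref{sfsect}.  The main difficulty in the theorem is the following:

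\begin{Lem}
\label{oneslopelem}
Let $\Sigma$ be a strongly irreducible horizontal Heegaard surface, and fix $i$.  All essential loops in which surfaces isotopic to $\Sigma$ meet $T_i$ transversely have the same slope.
\end{Lem}

The arguments of~\cite{bdt} and~\cite{john} use Cerf theory to follow a generic isotopy, show that the slope can change only at a double saddle, and reconstruct the Heegaard surface at that moment.  Here we compare two \textit{disjoint} copies of $T_i$.  If their slopes differed, $\Sigma$ would be incompressible outside the product between them, and its genus is too small for that.  No singularities need to be examined, and no Morse functions appear.

Section~\ref{parsect} sets up this comparison and Section~\ref{sfsect} proves Lemma~\ref{oneslopelem}.  Section~\ref{critsect} completes the proof of Theorem~\ref{mainthm}.  It includes a direct proof of the uniqueness of $c$, which Johnson takes from~\cite{sedg}.  (For an algebraic approach to Sedgwick's irreducibility theorem, see Dutra and Weidmann~\cite{dw}.)  Beyond basic 3-manifold topology, we quote only the classification of incompressible surfaces in Seifert fibered spaces, on which the earlier proofs also rely.

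\section{Parallel tori}
\label{parsect}

Let $\Sigma$ be a strongly irreducible Heegaard surface in $M$ and $T \subset M$ a non-separating incompressible torus.  Choose a wedge of circles as a spine for each handlebody.  The complement of the spines is swept out by parallel surfaces $\Sigma_t$, $0 < t < 1$, with $\Sigma_{1/2} = \Sigma$.  Each $\Sigma_t$ bounds a lower and an upper handlebody.  This sweep-out will stay fixed.

Let $\E$ be the space of smooth embeddings $T \to M$ that are isotopic to the inclusion.  It is connected.  Say that $j \in \E$ \textit{has slope $s$} if $j$ is transverse to some $\Sigma_t$ and $j^{-1}(\Sigma_t)$ contains an essential loop of slope $s$.  This is an open condition on $j$.  Disjoint essential loops in $T$ are parallel, so $j$ has at most one slope.

A \textit{slab} is an embedding $J : T \times [0,1] \to M$ whose \textit{ends} $J_0, J_1$ lie in $\E$.  Its two \textit{sides} are its image $R$ and the closure $X$ of $M \setminus R$.  Two embeddings are \textit{parallel} if they are the ends of a slab.  By isotopy extension, the embeddings parallel to a given one form a non-empty open subset of $\E$.

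The next lemma is a variant of a lemma of Bachman, Schleimer and Sedgwick~\cite[Lemma 3.3]{bss}, and the labelling of levels in its proof is theirs.

\begin{Lem}
\label{sidelem}
After an arbitrarily small isotopy of a given slab, both ends have slopes, and there is a surface $\Sigma'$ isotopic to $\Sigma$ such that
\begin{enumerate}
\item $\Sigma'$ meets each end transversely in a non-empty family of essential loops, whose slope is the slope of that end;
\item for at least one side $Y$, the surface $\Sigma' \cap Y$ is incompressible in $Y$.
\end{enumerate}
In particular, the embeddings that have a slope are dense in $\E$.
\end{Lem}

\begin{proof}
Let $S = \partial R$.  Call $t$ \textit{low} if $\Sigma_t \setminus S$ contains a compressing loop for the lower handlebody, and \textit{high} if it contains one for the upper handlebody.  Both conditions are open.  A spine is connected and carries $H_1(M)$, while the components of $S$ are non-separating, so neither spine lies in $S$.  Small loops around the edges of the spines therefore show that all $t$ near $0$ are low and all $t$ near $1$ are high.

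Since $(0,1)$ is connected, some $t$ has both labels or neither.  In either case there is a side $Y$ whose interior contains no compressing loop of $\Sigma_t$.  Indeed, if $t$ has both labels then the two loops intersect, so they lie in the same side, and a compressing loop in the other side would miss them both.  Push $S$ slightly into $Y$, making it transverse to $\Sigma_t$.  Now $Y$ itself contains no compressing loop.

If some loop of $\Sigma_t \cap S$ is trivial in $S$, take an innermost disk $D \subset S$.  Its boundary is not a compressing loop, so it bounds a disk $D' \subset \Sigma_t$, and $D \cup D'$ bounds a ball in one of the handlebodies.  Push $D'$ across this ball and just past $D$.  This removes at least one loop of intersection and creates none.  The loops removed are null-homotopic in $M$, hence trivial in $S$.  The surface has changed only by replacing a disk with a disk that misses $S$, so $Y$ still contains no compressing loop.

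Repeating this gives a surface $\Sigma'$ that meets $S$ in exactly those loops of $\Sigma_t \cap S$ that are essential in $S$.  It meets both ends, because a handlebody contains no incompressible torus.  Thus both ends have slopes and (1) holds.  The boundary of a compressing disk for $\Sigma' \cap Y$ in $Y$ would bound a disk in $\Sigma'$.  That disk contains no loop of $\Sigma' \cap S$, as these loops are essential in $M$, so it lies in $Y$.  This proves (2).
\end{proof}

\begin{Lem}
\label{connlem}
Suppose the inclusion of $T$ has slope $s$, and no slab has one end of slope $s$ and the other of a different slope.  Then $s$ is the only slope that occurs in $\E$.
\end{Lem}

\begin{proof}
Let $A \subset \E$ be the set of embeddings of slope $s$, and let $j \in \overline{A}$.  By density, $j$ is parallel to some $j'$ that has a slope.  The set $W$ of embeddings parallel to $j'$ is an open neighborhood of $j$.  It meets $A$, so $j' \in A$, and hence every member of $W$ that has a slope is in $A$.  This shows that $j \in A$ if $j$ has a slope and, by density, that $W \subset \overline{A}$.  So $\overline{A}$ is open, closed and non-empty, and is all of $\E$.
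\end{proof}

\section{Horizontal splittings}
\label{sfsect}

A surface is \textit{vertical} if it is a union of fibers and \textit{horizontal} if it is transverse to the fibers.  We use the following classical result of Waldhausen; see~\cite[Section 1.2]{hatcher} or~\cite[Theorem VI.34]{jaco}.

\begin{Fact}
Let $Y$ be a compact, orientable Seifert fibered space and $Q$ a connected, two-sided, properly embedded incompressible surface whose boundary is a non-empty family of essential loops in $\partial Y$.  Then $Q$ is a boundary parallel annulus, or is isotopic to a vertical annulus or to a horizontal surface.
\end{Fact}

A connected horizontal surface $Q$ covers the base orbifold $B_Y$ with some degree $n$.  Thus $\chi(Q) = n \chi(B_Y)$, where $\chi$ is the orbifold Euler characteristic, and the multiplicity of every fiber of $Y$ divides $n$.  Our fibers are coherently oriented, so $Q \cdot h = \pm n$.

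Let $c$ be a critical fiber of $M$, of multiplicity $\alpha \geq 2$.  Let $U$ be a thin fibered neighborhood of $c$ and $M_c$ the closure of $M \setminus U$.  A \textit{page} for $c$ is a leaf $F$ of a surface bundle structure on $M_c$ such that $\partial F$ is a single longitude of $U$.  The boundary $\Sigma(F)$ of a thin regular neighborhood of $F$ in $M$ is a Heegaard surface, and a splitting isotopic to one of this form is called \textit{horizontal}.  Moving once halfway around the bundle exchanges the handlebodies, so their order is immaterial.  As in~\cite{john}, we require $c$ to be critical.  For circle bundles, which behave differently, see Weidmann's appendix to~\cite{bdt}.

By the Fact we may take all pages to be horizontal.  Then $F$ cuts $M_c$ into a product $F \times I$ whose intervals are arcs of fibers.  Hence $F = \theta^{-1}(0)$ for a map $\theta : M_c \to \R/\Z$ with positive derivative along the fibers.  Let $\phi = \theta_* : H_1(M_c) \to \Z$, which is intersection number with $F$.  Define $d$ as in Theorem~\ref{mainthm}.  The following properties of pages are standard.

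\begin{Lem}
\label{pagelem}
A page $F$ for $c$ has degree $d$, and $d$ is coprime to $\alpha$.  It meets $T_i$ in essential loops of slope $-\phi(a_i)/d$.  Two pages for $c$ with the same slopes are isotopic.
\end{Lem}

\begin{proof}
The group $H_1(M_c)$ is generated by $h$, the $a_i$, a section $q_0 \subset \partial U$ and sections $q_1,\dots,q_r$ around the other critical fibers.  They satisfy $q_0 + \dots + q_r = 0$ and $\alpha_k q_k + \beta_k h = 0$ for $k \geq 1$, where the multiplicity $\alpha_k$ is coprime to $\beta_k$.  So $\phi(h) = md$ for some $m \geq 1$, and $m$ divides $\phi(q_k)$ for all $k \geq 0$.  But $\phi$ is onto on $H_1(\partial U) = \langle h, q_0 \rangle$, since $\partial F$ is a single essential loop.  Thus $m = 1$.  In $\partial U$, the primitive class $h$ has intersection numbers $\pm\alpha$ with the meridian and $\pm d$ with the longitude $\partial F$, so these are coprime.

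The loops of $F \cap T_i$ are transverse to the fibers and lie in the kernel of $\phi$, which gives their slope.  By the relations above, the slopes determine $\phi$.  If two pages have the same slopes, their maps $\theta, \theta'$ therefore differ by a real valued function $u$.  Each $\theta + tu$, $0 \leq t \leq 1$, has positive derivative along the fibers, so the zero sets of these maps form an isotopy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{oneslopelem}]
Let $\Sigma = \Sigma(F)$ and $T = T_i$.  This torus is non-separating and incompressible, and by Lemma~\ref{pagelem} its inclusion has a finite slope $s$.  An isotopy of $\Sigma$ can be traded for the inverse isotopy of $T$.  So by Lemma~\ref{connlem}, it suffices to show that if the ends $J_0, J_1$ of a slab have slopes $s, s'$, then $s = s'$.

Apply Lemma~\ref{sidelem}, with an isotopy small enough to preserve both slopes.  By the uniqueness of collars, we can then move the slab and $\Sigma'$ together so that $J_0$ is the inclusion and $R$ is a thin fibered collar of $T$.  All critical fibers now lie in $X$.  No component of $\Sigma' \cap R$ or $\Sigma' \cap X$ is closed or a disk, so each has $\chi \leq 0$.

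\begin{Claim}
If $Y$ is a side in which $\Sigma' \cap Y$ is incompressible, then some component of $\Sigma' \cap Y$ is isotopic to a horizontal surface.
\end{Claim}

Indeed, a component that meets $T$ is not isotopic to a vertical annulus, since $s$ is finite.  If all such components were boundary parallel annuli, we could push $T$ across them and into a handlebody.  The Claim now follows from the Fact.

We show next that $\Sigma' \cap R$ is incompressible in $R$.  By Lemma~\ref{sidelem} we may assume that $\Sigma' \cap X$ is incompressible in $X$, so that it has a horizontal component.  It must have a second one: $\Sigma' \cdot h = 0$ because $\Sigma'$ separates $M$, and only the horizontal components contribute to this number.  Each has degree divisible by $\alpha$ and by $d$, hence at least $\alpha d$.

The base orbifolds of $M$ and $X$ have the same Euler characteristic $-\kappa$, and $\kappa \geq 1 - 1/\alpha$ because $g \geq 1$.  The base of $M_c$ has Euler characteristic $-\kappa - 1/\alpha$.  Therefore
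\[
\chi(\Sigma' \cap X) \leq -2\alpha d \kappa
\qquad \text{and} \qquad
\chi(\Sigma') = 2\chi(F) = -2d\,(\kappa + 1/\alpha).
\]
Subtracting, we find
\[
\chi(\Sigma' \cap R) \;\geq\; 2d\,\big((\alpha - 1)\kappa - 1/\alpha\big) \;\geq\; 2d\,(\alpha - 2) \;\geq\; 0 .
\]
So $\Sigma' \cap R$ consists of annuli with essential boundary, and is incompressible.

By the Claim, $\Sigma' \cap R$ has a horizontal component.  This is an annulus joining the two ends of the slab, so $s = s'$.
\end{proof}

\section{Critical fibers}
\label{critsect}

It remains to see that $c$ is determined by $M$ and that all slopes are realized.  The first point is due to Sedgwick~\cite{sedg}, and a reader content to quote it can skip the proof below.

\begin{Lem}
\label{fiberlem}
Let $F$ and $F'$ be pages for different critical fibers $c$ and $c'$.  If $\Sigma(F)$ and $\Sigma(F')$ are both strongly irreducible, then $g = 0$ and both are spheres.
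\end{Lem}

\begin{proof}
If $g = 0$ and there is no third critical fiber, both pages have $\chi > 0$ and are disks.  Assume this is not the case.  The multiplicities $\alpha, \alpha'$ are coprime by Lemma~\ref{pagelem}, so we may suppose $\alpha < \alpha' \leq d$.  We will show that $\Sigma(F)$ is not strongly irreducible.

Let $B$ be the base of $M_c$, and identify the covering $\partial F \to \partial B$ with $\R/d\Z \to \R/\Z$.  The first return map $\rho : F \to F$ of the fibers covers the identity of $B$.  A meridian of $U$ follows a fiber from a point $x \in \partial F$ to $\rho(x)$ and returns along $\partial F$.  The return path has length $\alpha$, because the meridian winds $\alpha$ times around $\partial B$.  Extend $F$ to a surface $P$ by a collar $\partial F \times [0,1] \subset U$ with $\partial F \times \{0\} = c$.  Then, for a suitable orientation of $\partial B$, the manifold $M$ is the open book whose monodromy $\sigma : P \to P$ is $\rho$ on $F$ and $(x,r) \mapsto (x + \alpha r, r)$ on the collar.

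It suffices to find essential arcs $\gamma, \delta \subset P$ with $\delta$ disjoint from $\gamma \cup \sigma(\gamma)$, for then $\delta \times [0,\frac12]$ and $\gamma \times [\frac12,1]$ are disjoint essential disks in opposite handlebodies.  Given a graph $\Gamma \subset B$ that meets $\partial B$ in one endpoint, let $\widetilde\Gamma$ be its preimage in $F$, extended straight across the collar by $d$ arcs, called \textit{legs}.  If $\gamma$ misses $\widetilde\Gamma$ and is straight in the collar, then $\sigma(\gamma)$ meets $\widetilde\Gamma$ only in the legs, and each of its two ends crosses $\alpha$ of them.

Suppose $g \geq 1$.  Choose disjoint graphs $\Gamma, \Gamma'$ that avoid the cone points, each a non-separating loop with a tail, the tails ending at $0$ and $\frac12$.  Each leg leads along a lifted tail to a homologically non-trivial loop in $F$.  Going in beside the tail, around the loop and back gives an essential arc.  Let $\gamma$ be this arc for the leg of $\widetilde\Gamma'$ at $\frac12$.  Then $\sigma(\gamma)$ meets $\widetilde\Gamma$ only in the legs at $1,\dots,\alpha$.  Since $\alpha < d$, the arc for the leg at $0$ serves as $\delta$.

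Suppose $g = 0$.  By Lemma~\ref{pagelem}, applied to both pages, $n = d/\alpha'$ is the least common multiple of the remaining multiplicities and is coprime to $\alpha\alpha'$.  In particular $n \geq 2$.  Let $\Gamma$ be an arc from $0$ to the cone point of $c'$ that misses the other cone points.  Then $\widetilde\Gamma$ consists of $n$ stars with $\alpha'$ legs each.  Every arc in a star joining the ends of two legs is essential.  Otherwise an outermost one would cut off a component of $P \setminus \widetilde\Gamma$ that meets $\partial P$ in a single interval.  Its intersection with $F$ would cover $B \setminus \Gamma$ with degree one, although $B \setminus \Gamma$ contains a cone point.

Let $\gamma$ be a component of the frontier of a thin neighborhood of $\widetilde\Gamma$.  It is parallel to such an arc, so it is essential, and $\sigma(\gamma)$ misses at least $n\alpha' - 2\alpha$ legs.  Now $n(\alpha' - 1) \geq 2\alpha$, and equality would force $n = 2$ and $\alpha' = \alpha + 1$, contradicting coprimality.  So $\sigma(\gamma)$ misses more than $n$ legs.  Two of them lie in one star, and the arc joining them serves as $\delta$.
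\end{proof}

To realize the slopes we twist along vertical tori, as in~\cite{sedg,bdt,john}.  Twisting along two tori at once reaches the non-integral slopes as well.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $F$ be a page for $c$ with $\Sigma(F)$ strongly irreducible.  Fix $i$ and let $V$ be the partner of $T_i$.  Choose a disjoint vertical torus $V'$ so that $V$, $V'$ and $\partial U$ bound a fibered product of a pair of pants and a circle.  Orient the tori so that $x \cdot V = x \cdot V'$ for all $x \in H_1(M_c)$.  The first homology of the product is generated by $H_1(V)$ and $H_1(V')$, so the meridian $\mu$ of $U$ is a sum $v + v'$ of classes from these two groups.

The twist along $V$ in the direction $v$ is the map $(y,r) \mapsto (y + rv, r)$ of a collar $V \times [0,1]$, where $V = \R^2/\Z^2$ has linear fibers.  Let $\psi$ be the composition of this twist with the twist along $V'$ in the direction $v'$.  It takes fibers to fibers, fixes $U$, and acts on $H_1(M_c)$ by
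\[
x \mapsto x + (x \cdot V)\,\mu .
\]
Thus $\psi^{-1}(F)$ is a page for $c$ with intersection homomorphism $\phi \circ \psi_*$.  Its Heegaard surface $\psi^{-1}(\Sigma(F))$ is strongly irreducible.  We have $\phi(\mu) = \pm 1$, $a_i \cdot V = \pm 1$, and $a_k \cdot V = 0$ for $k \neq i$.  So by Lemma~\ref{pagelem} the $i$th slope has changed by $\pm 1/d$, and the others are unchanged.  Composing such maps and their inverses realizes every tuple in $(\frac1d \Z)^{2g}$.

Any two Heegaard spheres are isotopic, since they bound balls.  So by Lemma~\ref{fiberlem}, every strongly irreducible horizontal Heegaard surface $\Sigma$ is isotopic to $\Sigma(F')$ for a page $F'$ for the same fiber $c$.  The slopes of $F'$ lie in $\frac1d \Z$ by Lemma~\ref{pagelem}.  If $\Sigma$ meets each $T_i$ in loops of slope $s_i$, then by Lemma~\ref{oneslopelem} these are the slopes of $F'$.  By Lemma~\ref{pagelem} they determine $F'$, and hence $\Sigma$, up to isotopy.  Finally, splittings with different tuples of slopes are not isotopic, by Lemma~\ref{oneslopelem}.
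\end{proof}

\end{document}
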